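\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\title{Balanced Allocation by Random Walks: A Layered Induction Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ bins form the nodes of a $d$-regular graph of large girth, with $d=\omega(\log n)$, and that $n$ balls arrive one by one. Each ball follows a non-backtracking random walk of length $l=\omega(1)$ from a uniformly random node and joins a least-loaded node of the walk, with random tie-breaking. Pourmiri bounded the maximum load of this process by combining a witness tree, a potential function and a coupling.

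We give a short, elementary proof of his theorem that uses none of the three. It is a layered induction carried out in all neighborhoods at once. The proof only needs the girth to exceed $l$, and it gives the stronger bound $\Oh(\log\log n/\log l+\log_d n/l^2)$ with high probability. For short walks this matches the known lower bound. The same argument covers Pourmiri's algorithm for degrees $d\in[3,\Oh(\log n)]$.
\end{abstract}

\section{Introduction}

In the classical balls-into-bins process, each of $n$ balls inspects $k$ independent uniform samples from $n$ bins and joins the emptiest of them. Azar et al.~\cite{ABKU99} proved that for $k\ge2$ the \emph{maximum load}, that is, the number of balls in a fullest bin, is $\log\log n/\log k+\Oh(1)$ with high probability.\footnote{That is, with probability $1-n^{-\Omega(1)}$, abbreviated whp. Logarithms without a base are natural.}

When the bins are nodes of a network, a ball prefers to inspect bins that lie close together, and its samples become correlated. Kenthapadi and Panigrahy~\cite{KP06} let each ball inspect the two ends of a random edge of a regular graph. Godfrey~\cite{God08} let it inspect a random hyperedge of size $\Omega(\log n)$ and obtained a constant maximum load under a balance condition; Berenbrink et al.~\cite{BBFN10} later simplified the analysis. Bogdan et al.~\cite{BSSS13} let each ball search for a local minimum of the load. Pourmiri~\cite{P19} sampled the bins along a non-backtracking random walk (NBRW), and showed that a sub-logarithmic number of such samples can already give a constant maximum load. His theorem is the subject of this paper.

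\paragraph{Our Results.}
Let $G$ be a $d$-regular graph on $n$ nodes. In the algorithm $\mathcal{A}(G,l)$ of \cite{P19}, each of $n$ balls in turn runs an NBRW of length $l$ from a uniformly random node. It then joins a node drawn uniformly from the least-loaded nodes of the walk. Write $m^*$ for the final maximum load and put $\gamma_G=\sqrt{\log_d n}$. The main theorem of \cite[Section 4]{P19} assumes that $d=\omega(\log n)$, $l=\omega(1)$ and $l=o(\log_d n)$. It also assumes that the girth is at least $10l$ times the depth of a witness tree, which can be of order $\log\log n$. Its conclusion is that whp
\begin{itemize}
\item[I.] $\displaystyle m^*=\Oh\left(\frac{\log_d n\cdot\log\log n}{l^2}\right)$ if $l\le4\gamma_G$;
\item[II.] $\displaystyle m^*=\Oh\left(\frac{\log\log n}{\log(l/\gamma_G)}\right)$ if $l\ge4\gamma_G$.
\end{itemize}
We prove in Theorem~\ref{thm:main} that if $d=\omega(\log n)$, $l=\omega(1)$ and the girth is larger than $l$, then with probability $1-\Oh(n^{-2})$,
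\begin{equation}\label{eq:main}
m^*=\Oh\left(\frac{\log\log n}{\log l}+\frac{\log_d n}{l^2}\right).
\end{equation}
This implies both I and II. Pourmiri also proved that $m^*=\Omega(\log_d n/l^2)$ whp when $l=\Oh(\gamma_G)$ and the girth is $\omega(l)$. On these graphs \eqref{eq:main} is therefore tight for $l\le\gamma_G/\sqrt{\log\log n}$, a range in which bound I is larger by a factor of order $\log\log n$. Appendix~\ref{app:sparse} gives the corresponding result for sparse graphs.

\paragraph{Comparison with Related Works.}
The only earlier proof of I and II that we know of is the one in \cite{P19}. It first uses an exponential potential function to show that the early balls land almost uniformly. It then bounds how many walks can share a subpath, grows a witness tree of walks by repeatedly partitioning and branching, and uses the girth to keep the branches disjoint. An enumeration of such trees handles a constant fraction of the balls, and a coupling extends the bound to all of them. Witness trees are also the tool of later work on related models, by Greenhill et al.~\cite{GMP20} for hypergraphs and by Bansal et al.~\cite{BPSS26} for irregular graphs.

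Our proof consists of one estimate for a single ball and three applications of one binomial tail bound. Its framework is the layered induction of Azar et al.~\cite{ABKU99}. Kenthapadi and Panigrahy~\cite[Section 2]{KP06} pointed out that this method, in its usual form, fails on graphs: the overall fraction of heavy bins does not control the chance that correlated samples are all heavy. We get around this by controlling the fraction near every node.

Some further ideas are borrowed. The observation that random tie-breaking spreads a ball evenly as long as all neighborhoods are mostly light underlies the key lemma of \cite{P19}, whose proof follows \cite[Theorem 1.4]{BSSS13}; see also \cite{God08,BBFN10}. Our Lemma~\ref{lem:key}(a) is a version of it, proved here from scratch. Splitting the balls into a constant number of phases also appears in \cite{BSSS13,P19}. Our last step mirrors Pourmiri's lower bound, which comes from a single overloaded path.

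\paragraph{Techniques.}
Let layer $i$ be the set of nodes with load at least $i$. Suppose that it occupies at most a fraction $p$ of the nodes near any given node. A ball can land on this layer only if its whole walk lies inside the layer, so each node of the layer receives balls at rate $p^{\Omega(l)}/n$. The proof has three steps.
\begin{enumerate}
\item Because ties are broken at random, each layer stays sparse for $n/100$ rounds longer than the layer below. So layer $101$ is sparse until the end.
\item From there on, the local density falls from $p$ to $p^{l/5}$ with each layer. After $\Oh(\log\log n/\log l)$ layers it is about $1/d$.
\item To put $\rho$ further balls on \emph{every} node of a fixed walk takes more than $\rho l$ balls, each of which costs a factor $d^{-\Omega(l)}$ in probability. For some $\rho=\Oh(1+\log_d n/l^2)$, whp this happens to no walk. Every walk thus keeps a light node, and no ball is ever placed higher.
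\end{enumerate}

\paragraph{Discussion and Open Problems.}
We have not optimized the constants. The girth serves only to make the nodes of a walk distinct and to count walks and their endpoints. It may therefore be possible to allow a few short cycles, as is needed for the question in \cite{P19} about random regular graphs. We also leave open whether the first term of \eqref{eq:main} is necessary on every graph covered by the theorem.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the notation and states the estimate for one ball and the tail bound. Section~\ref{sec:layers} states the first two steps, and Section~\ref{sec:dense} carries out the third. The lemmas are proved in Appendices~\ref{app:prelim} and~\ref{app:layers}. No proof relies on a result from the literature.

\section{Notations, Definitions and Preliminaries}\label{sec:prelim}

Except in Appendix~\ref{app:sparse}, $G$ is a $d$-regular graph on $n$ nodes with girth larger than $l$, where $d=\omega(\log n)$ and $l=\omega(1)$. We always take $n$, and hence $l$, sufficiently large.

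An \emph{$l$-walk} is a walk $(u_0,\dots,u_l)$ that never reverses its previous step. By the girth assumption its $l+1$ nodes are distinct. Each ball draws one of the $nd(d-1)^{l-1}$ $l$-walks uniformly, independently of the past. The \emph{height} of a ball is the load of its node just before the ball is placed.

Let $S(u)$ be the set of nodes at distance exactly $2$ from $u$, and let $\Delta=|S(u)|=d(d-1)$. Distinct non-backtracking walks of length $\lfloor l/2\rfloor$ from a given node have distinct endpoints, so $(d-1)^{\lfloor l/2\rfloor}\le n$. Also $d(d-1)^{l-1}\le(d-1)^{l+1}\le(d-1)^{3\lfloor l/2\rfloor}$. Hence
\begin{equation}\label{eq:basic}
\text{there are at most $n^4$ $l$-walks},\qquad l=\Oh(\log n),\qquad \sqrt\Delta=\omega(\log n).
\end{equation}

\begin{defi}[Layers and Sparsity]
The \emph{layer} $H_i(t)$ is the set of nodes with load at least $i$ after $t$ balls. A set $H$ of nodes is \emph{$p$-sparse} if $|H\cap S(u)|\le p\Delta/2$ for every node $u$.
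\end{defi}

Layers grow with $t$, so a layer that is $p$-sparse at some time was $p$-sparse at all earlier times.

\subsection{Allocation Probabilities under a Sparse Layer}

The three statements below are proved in Appendix~\ref{app:prelim}.

\begin{lem}[Key Lemma]\label{lem:key}
Let $i\ge1$ and $0<p\le1/2$. Condition on any history of the first $t-1$ rounds in which $H_i(t-1)$ is $p$-sparse. Then ball $t$ is placed on a given node $v$ with probability at most
\begin{itemize}
\item[(a)] $6/n$, if $v$ has load $i-1$;
\item[(b)] $p^{l/4}/n$, if $v$ has load at least $i$.
\end{itemize}
\end{lem}

Our only concentration tool is the following standard bound.

\begin{lem}\label{lem:tail}
Let $A_1,\dots,A_N$ be events, where $A_t$ is determined by the first $t$ rounds. Let $q_1,\dots,q_N$ be numbers with sum at most $\mu$, and suppose that $A_t$ has probability at most $q_t$ given any history of the first $t-1$ rounds. Then, for every real $x>0$, at least $x$ of the events occur with probability at most $(\e\mu/x)^x$.
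\end{lem}

\begin{cor}\label{cor:high}
Let $U$ be a fixed set of nodes, $i\ge1$, $0<p\le1/2$ and $x>0$. The probability that $H_i(n)$ is $p$-sparse and $U$ receives at least $x$ balls of height at least $i$ is at most
\[
\left(\frac{\e\,|U|\,p^{l/4}}{x}\right)^x.
\]
\end{cor}

\section{Sparse Layers}\label{sec:layers}

This section states the base and the step of the layered induction. Both are proved in Appendix~\ref{app:layers}. The base is the only part of the argument that needs ties to be broken at random.

\begin{lem}\label{lem:base}
With probability $1-n^{-\omega(1)}$, the layer $H_{101}(n)$ is $\frac12$-sparse.
\end{lem}

\begin{lem}\label{lem:step}
Let $i\ge1$, $0<p\le1/2$ and $p'\ge\max\{p^{l/5},\Delta^{-1/2}\}$. The probability that $H_i(n)$ is $p$-sparse and $H_{i+1}(n)$ is not $p'$-sparse is at most $n\e^{-\sqrt\Delta/2}=n^{-\omega(1)}$.
\end{lem}

\section{Balanced Allocation on Dense Graphs}\label{sec:dense}

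We now bound the maximum load in terms of the parameters
\[
h:=\left\lceil\frac{\log\log_2 n}{\log(l/5)}\right\rceil,\qquad
\rho:=3+\left\lceil\frac{48\log_\Delta n}{l^2}\right\rceil .
\]

\begin{thm}\label{thm:main}
Let $l=\omega(1)$, and let $G$ be a $d$-regular graph on $n$ nodes with $d=\omega(\log n)$ and girth larger than $l$. With probability $1-\Oh(n^{-2})$, the maximum load of $\mathcal{A}(G,l)$ satisfies
\[
m^*\le101+h+\rho=\Oh\left(\frac{\log\log n}{\log l}+\frac{\log_d n}{l^2}\right).
\]
In particular, with the same probability:
\begin{itemize}
\item[I.] if $l\le4\gamma_G$, then $m^*=\Oh(\log_d n\cdot\log\log n/l^2)$;
\item[II.] if $l\ge4\gamma_G$, then $m^*=\Oh(\log\log n/\log(l/\gamma_G))$.
\end{itemize}
\end{thm}

\begin{proof}
Put $p_j=\max\{2^{-(l/5)^j},\Delta^{-1/2}\}$. Then $p_0=1/2$ and $1/2\ge p_{j+1}\ge\max\{p_j^{l/5},\Delta^{-1/2}\}$. Moreover $p_h=\Delta^{-1/2}$, because $2^{-(l/5)^h}\le1/n$ and $\Delta\le n$. Let $i=101+h$. By Lemma~\ref{lem:base} and $h$ applications of Lemma~\ref{lem:step}, the event
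\[
\mathcal{E}=\{H_i(n)\text{ is $\Delta^{-1/2}$-sparse}\}
\]
has probability $1-n^{-\omega(1)}$.

Call an $l$-walk \emph{full} if each of its nodes has final load at least $i+\rho$. The $l+1$ nodes of a full walk hold at least $\rho(l+1)$ balls of height at least $i$. For a fixed $l$-walk $W$, Corollary~\ref{cor:high} therefore gives
\[
\Pr{\mathcal{E}\text{ and $W$ is full}}
\le\left(\frac{\e\,\Delta^{-l/8}}{\rho}\right)^{\rho(l+1)}
\le\Delta^{-\rho l^2/8}\le n^{-6}.
\]
There are at most $n^4$ $l$-walks, so with probability $1-\Oh(n^{-2})$ none is full. In that case every ball finds a node of load less than $i+\rho$ on its walk, and so $m^*\le i+\rho$.

For the asymptotic form, note that $\log_\Delta n\le\log_d n$. Additive constants are absorbed by $\log\log n/\log l$, since $l=\Oh(\log n)$. In case I we have $\log_d n/l^2\ge1/16$, so both terms are $\Oh(\log_d n\cdot\log\log n/l^2)$. In case II the second term is at most $1/16$ and is absorbed by the first, and $0<\log(l/\gamma_G)\le\log l$ because $\gamma_G\ge1$.
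\end{proof}

\appendix

\section{Omitted Proofs of Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of the Key Lemma}

\begin{proof}
Write $H=H_i(t-1)$, and let $(u_0,\dots,u_l)$ be the walk of ball $t$. Fix a position $j$. A walk with $u_j=v$ can be grown from $v$ one edge at a time, first forward to $u_l$ and then backward to $u_0$. There are $d$ options for the very first edge and $d-1$ for each later one. Hence $\Pr{u_j=v}=1/n$, and given $u_j=v$, each edge is uniform among its options. From now on we condition on $u_j=v$.

Call the nodes $u_{j\pm2},u_{j\pm4},\dots$ \emph{checkpoints}. Their number is $\lfloor j/2\rfloor+\lfloor(l-j)/2\rfloor\ge l/3$. Each checkpoint is reached by growing two edges from an end $w$ of the part revealed so far. It is thus uniform on a subset of $S(w)$ of size at least $(d-1)^2\ge\Delta/2$. Since $H$ is $p$-sparse,
\begin{equation}\label{eq:check}
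\text{given the earlier checkpoints, each checkpoint lies in $H$ with probability at most $p$.}
\end{equation}

(a) To break ties, give the positions of the walk independent uniform labels in $[0,1]$ and prefer the smallest label. Suppose that $v$ has label $y$. A checkpoint outside $H$ has load at most $i-1$, so it beats $v$ if its label is below $y$. By \eqref{eq:check}, each checkpoint in turn beats $v$ with conditional probability at least $y/2$. Averaging over $y$ and summing over $j$, the ball is placed on $v$ with probability at most
\[
\frac{l+1}{n}\int_0^1(1-y/2)^{l/3}\,\mathrm{d}y\le\frac{l+1}{n}\cdot\frac{2}{l/3+1}\le\frac6n .
\]

(b) If $v\in H$, the ball can be placed on $v$ only when all checkpoints lie in $H$. By \eqref{eq:check} and a sum over $j$, the ball is placed on $v$ with probability at most $(l+1)p^{l/3}/n$. This is at most $p^{l/4}/n$, because $l+1\le2^{l/12}$ for large $l$.
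\end{proof}

\subsection{Proofs of Lemma~\ref{lem:tail} and Corollary~\ref{cor:high}}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We may assume that $x\ge\e\mu$. Let $k=\lceil x\rceil$. For $t_1<\dots<t_k$, successive conditioning shows that $A_{t_1},\dots,A_{t_k}$ all occur with probability at most $q_{t_1}\cdots q_{t_k}$. The sum of these products is at most $\mu^k/k!\le(\e\mu/k)^k\le(\e\mu/x)^x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
Let $A_t$ be the event that $H_i(t-1)$ is $p$-sparse and ball $t$ is placed in $U$ at height at least $i$. By Lemma~\ref{lem:key}(b), we may apply Lemma~\ref{lem:tail} with $q_t=|U|p^{l/4}/n$. If $H_i(n)$ is $p$-sparse, then so is every $H_i(t-1)$, and the events $A_t$ count all the balls in question.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:layers}}\label{app:layers}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
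In this proof, sparse means $\frac12$-sparse. For $1\le i\le101$, let $t_i=\lfloor(i-1)n/100\rfloor$, and let $\mathcal{E}_i$ be the event that $H_i(t_i)$ is sparse. Then $\mathcal{E}_1$ holds because $H_1(0)$ is empty, and $\mathcal{E}_{101}$ is the event in the lemma. So it suffices to show that $\Pr{\mathcal{E}_i\setminus\mathcal{E}_{i+1}}=n^{-\omega(1)}$ for each $i\le100$.

Call a round $t\le t_{i+1}$ \emph{safe} if
\[
\text{$t\le t_i$ and $H_i(t-1)$ is sparse,}\qquad\text{or}\qquad
\text{$t>t_i$ and $H_{i+1}(t-1)$ is sparse.}
\]
This is determined by the first $t-1$ rounds. For a node $u$, let $X_u$ count the safe rounds in which the ball is placed on a node of $S(u)$ of load exactly $i$. Given the past, round $t$ is counted with probability at most $2^{-l/4}\Delta/n$ if $t\le t_i$, by Lemma~\ref{lem:key}(b) for layer $i$. It is counted with probability at most $6\Delta/n$ if $t>t_i$, by Lemma~\ref{lem:key}(a) for layer $i+1$. Over $t\le t_{i+1}$, these bounds sum to at most
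\[
\Delta\left(2^{-l/4}+\frac6{100}+\frac6n\right)\le\frac\Delta{16}.
\]
By Lemma~\ref{lem:tail} and a union bound, the probability that $X_u\ge\Delta/4$ for some $u$ is at most $n(\e/4)^{\Delta/4}=n^{-\omega(1)}$.

Now suppose that $\mathcal{E}_i$ holds and $\mathcal{E}_{i+1}$ fails. Let $\tau\le t_{i+1}$ be the first time at which $H_{i+1}(\tau)$ is not sparse, say $|H_{i+1}(\tau)\cap S(u)|>\Delta/4$. Every round $t\le\tau$ is safe: by $\mathcal{E}_i$ if $t\le t_i$, and by the choice of $\tau$ otherwise. Each node of $H_{i+1}(\tau)\cap S(u)$ went from load $i$ to load $i+1$ in one of these rounds. Hence $X_u>\Delta/4$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Every node of $H_{i+1}(n)$ holds a ball of height $i$. So if this layer is not $p'$-sparse, some $S(u)$ receives at least $x=p'\Delta/2\ge\sqrt\Delta/2$ such balls. For large $l$,
\[
\frac{\e\Delta p^{l/4}}{x}=\frac{2\e\,p^{l/4}}{p'}\le2\e\,p^{l/20}\le\frac1\e .
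\]
Corollary~\ref{cor:high} with $U=S(u)$ and a union bound over $u$ give the bound $n\e^{-\sqrt\Delta/2}$.
\end{proof}

\section{Balanced Allocation on Sparse Graphs}\label{app:sparse}

For $d\in[3,\Oh(\log n)]$, let $r=\lceil2\log_{d-1}\log n\rceil$. In the algorithm $\mathcal{A}'(G,l)$ of \cite{P19}, each ball runs an NBRW of length $lr$ from a uniformly random node. It inspects only the nodes at positions $0,r,\dots,lr$ and joins a least-loaded one, with ties broken uniformly.

\begin{thm}\label{thm:sparse}
Let $l=\omega(1)$, and let $G$ be a $d$-regular graph on $n$ nodes with $d\in[3,\Oh(\log n)]$ and girth larger than $lr$. With probability $1-\Oh(n^{-2})$, the maximum load of $\mathcal{A}'(G,l)$ is
\[
\Oh\left(\frac{\log\log n}{\log l}+\frac{\log_d n}{r\,l^2}\right).
\]
\end{thm}

\begin{proof}
Let an $l$-walk now mean the sequence $(u_0,\dots,u_l)$ of inspected nodes, which are again distinct. Let $S(u)$ be the set of nodes at distance exactly $2r$ from $u$, so that $\Delta=d(d-1)^{2r-1}\ge\log^4n$. The argument for \eqref{eq:basic}, applied to walks of length $lr$, shows that \eqref{eq:basic} still holds.

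In the proof of Lemma~\ref{lem:key}, growing the underlying walk from $v$ again gives $\Pr{u_j=v}=1/n$. Each checkpoint is now reached by growing $2r$ edges from an end $w$. It is uniform on at least $(d-1)^{2r}\ge\Delta/2$ nodes of $S(w)$, so \eqref{eq:check} holds too. The proof that $m^*\le101+h+\rho$ uses no other property of $G$, and it applies unchanged. Finally, $\Delta\ge(d-1)^{2r}\ge d^r$ gives $\log_\Delta n\le(\log_d n)/r$.
\end{proof}

The bound is $\Oh(\log_d n\cdot\log\log n/(rl^2))$ for $l\le4\sqrt{(\log_d n)/r}$, and $\Oh(\log\log n/\log l)$ for larger $l$. Since $r=\Oh(\log\log n)$, Theorem~\ref{thm:sparse} contains the theorem of \cite{P19} on sparse graphs, which assumes girth at least $10l(\log\log n)^2$.

\end{document}
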